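\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{An exact solvability criterion for the multivalued Dirichlet--Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the parabolic variational inequality (PVI)
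\[
\left\{
\begin{array}{ll}
-\dfrac{\partial u}{\partial t}-\Lc_tu+\partial\varphi(u)\ni f(t,x,u,\sigma^*\nabla u), & t<S,\ x\in\D,\medskip\\
\dfrac{\partial u}{\partial n}+\partial\psi(u)\ni g(t,x,u), & t<S,\ x\in Bd(\D),\medskip\\
u(S,x)=h(x), & x\in\Db,
\end{array}
\right.
\]
has a viscosity solution for all terminal times $S$ and all admissible data $h$. The operator $\Lc_t$ may be degenerate. If $\overline{Dom(\varphi)}\subset\overline{Dom(\psi)}$, no condition is needed. Otherwise it is necessary and sufficient that the diffusion generated by $\Lc_t$ have no entrance point on the boundary, and that $f$ satisfy a sign condition at the points from which the diffusion slides along the boundary. This criterion replaces the compatibility assumptions of Maticiuc and R\u{a}\c{s}canu. Uniqueness holds without the extra hypotheses used before, and every solution is represented by a backward stochastic variational inequality.
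\end{abstract}

\textbf{AMS Classification subjects:} 35D40, 35K65, 35K85, 60H10, 60H30.

\section{Introduction}

Backward stochastic differential equations (BSDE) have served to construct viscosity solutions \cite{CIL} of semilinear equations since the work of Pardoux and Peng \cite{PP}. Subdifferential terms were added by Pardoux and R\u{a}\c{s}canu \cite{PR98}, and nonlinear Neumann conditions by Pardoux and Zhang \cite{PZ}.

Maticiuc and R\u{a}\c{s}canu \cite{MR10} combined the two extensions and studied the problem displayed above, written forward in time. It models a diffusing quantity which feedback sources hold in the interval $\II=\overline{Dom(\varphi)}$ everywhere, and in the interval $\JJ=\overline{Dom(\psi)}$ on the boundary. The Dirichlet, Neumann, Robin and Signorini conditions are special cases. Their existence theorem rests on \emph{compatibility assumptions} for the Yosida approximations: for all $\e>0$ and all values of the arguments,
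\begin{equation}\label{comp}
\nabla\varphi_\e(y)\,g\le[\nabla\psi_\e(y)\,g]^+,\qquad
\nabla\psi_\e(y)\,f\le[\nabla\varphi_\e(y)\,f]^+ .
\end{equation}
Their uniqueness theorem also requires, for some modulus $\mathbf m$, that
\begin{equation}\label{extra}
y\mapsto g(t,x,y)\text{ be nonincreasing},\quad
|f(t,x,y,z)-f(t,x',y,z)|\le\mathbf m\big(|x-x'|(1+|z|)\big).
\end{equation}
A gap in the proof that the probabilistic solution is continuous was later addressed in \cite{MR16} and \cite{PR17}. These papers, and the extensions \cite{MR15,MR21} of the backward equation, keep compatibility assumptions, sometimes in a weaker form.

Such assumptions exclude even the heat equation with $f\equiv1$ and zero Dirichlet condition. Yet they cannot just be deleted: if $\Lc_t=0$, the same data produce no solution. The aim of this paper is to find the condition that is really needed.

Theorem \ref{tE} gives a necessary and sufficient condition for solvability with all data. It does not involve $g$, and it involves $f$ only on part of the boundary and at no more than two values of $(y,z)$. It always holds when $\Lc_t$ is elliptic in the normal direction. Theorem \ref{tD} treats a single datum $h$. Theorem \ref{tU} proves uniqueness without (\ref{comp}) or (\ref{extra}), and Theorem \ref{tFK} gives the Feynman--Kac formula. No growth condition in $y$ is imposed on $f$ or $g$.

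Several of the tools are classical. The classification of boundary points of degenerate operators goes back to Fichera \cite{F} and to Stroock and Varadhan \cite{SV}. For linear Dirichlet problems it is known that regularity of all boundary points is sufficient for solvability; see also \cite{HSW}. For uniformly parabolic equations, monotone boundary laws were treated variationally by Brezis \cite{B}. We use the half-relaxed limits of Barles and Perthame \cite{BP}, the Neumann test function of \cite[Section 7]{CIL}, and Soner's inward shift \cite{S}. We also use a convex change of unknown, a device familiar from equations with quadratic growth \cite{K}.

Section 2 states the results for the PVI and proves uniqueness. Section 3 deals with the penalized problem and the backward stochastic variational inequality (BSVI). Section 4 proves the existence theorems.

\section{Main results}

Let $\D=\{\ell<0\}$ be a bounded connected open subset of $\R^d$ with boundary $\Gamma=\{\ell=0\}$, where $\ell\in C_b^3(\R^d)$ and $|\nabla\ell|=1$ on $\Gamma$. Put
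\[
\frac{\partial v}{\partial n}=\langle\nabla\ell,\nabla v\rangle,\qquad
\Lc_tv=\frac12\mathrm{Tr}\big[\sigma\sigma^*(t,x)D^2v\big]+\langle b(t,x),\nabla v\rangle .
\]
Fix $T>0$. For $S\in(0,T]$, we denote by PVI$(S,h)$ the problem
\begin{equation}\label{pvi}
\left\{
\begin{array}{ll}
-\partial_tu-\Lc_tu+\partial\varphi(u)\ni f(t,x,u,\sigma^*\nabla u) & \text{in }(0,S)\times\D,\medskip\\
\dfrac{\partial u}{\partial n}+\partial\psi(u)\ni g(t,x,u) & \text{on }(0,S)\times\Gamma,\medskip\\
u(S,\cdot)=h & \text{on }\Db .
\end{array}
\right.
\end{equation}
Reversing time gives the initial value problem of \cite{MR10} on a bounded interval. The following assumptions are in force throughout.

\begin{itemize}
\item[(I)] The functions $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are continuous, and $L$-Lipschitz in $x$. The functions $f:[0,T]\times\Db\times\R\times\R^d\to\R$ and $g:[0,T]\times\Gamma\times\R\to\R$ are continuous. For some $\alpha,\beta\ge0$, the functions $f-\alpha y$ and $g-\alpha y$ are nonincreasing in $y$, and $f$ is $\beta$-Lipschitz in $z$.

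\item[(II)] The functions $\varphi,\psi:\R\to[0,+\infty]$ are convex and l.s.c., and $\varphi(0)=\psi(0)=0$.
\end{itemize}

Let $a_-\le0\le a_+$ be the endpoints of $\II=\overline{Dom(\varphi)}$, and $c_-\le0\le c_+$ those of $\JJ=\overline{Dom(\psi)}$. They may be infinite. We call $h\in C(\Db)$ \emph{admissible} if $h(\Db)\subset\II$ and $h(\Gamma)\subset\JJ$.

The one-sided derivatives of $\varphi$ are extended to $\R$ as follows:
\begin{align*}
\varphi'_-(r)&=\sup\{p:p\in\partial\varphi(r'),\ r'<r\}\ \text{ if }r\le a_+, & \varphi'_-(r)&=+\infty\ \text{ if }r>a_+,\\
\varphi'_+(r)&=\inf\{p:p\in\partial\varphi(r'),\ r'>r\}\ \text{ if }r\ge a_-, & \varphi'_+(r)&=-\infty\ \text{ if }r<a_-.
\end{align*}
Both are nondecreasing, $\varphi'_-$ is l.s.c., and $\varphi'_+$ is u.s.c. Let $\varphi_\e(r)=\inf_v\{\varphi(v)+|r-v|^2/(2\e)\}$. Its derivative is Lipschitz, nondecreasing and zero at $0$. Moreover,
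\begin{equation}\label{yos}
\nabla\varphi_\e(r)\ge\frac{r-a_+}{\e};\qquad
\nabla\varphi_\e(r+\e p)=p\ \text{ and }\ |\nabla\varphi_\e(r)|\le|p|\quad\text{for }p\in\partial\varphi(r).
\end{equation}
The same notation and facts apply to $\psi$. The substitution $u\to-u$ preserves (I) and (II) and exchanges upper and lower bounds. This is what we mean below by symmetry.

\begin{definition}
A bounded u.s.c. function $u:(0,S]\times\Db\to\R$ is a \emph{weak subsolution} if $u\le a_+$ and the following holds. Whenever $\zeta\in C^{1,2}$ and $u-\zeta$ has a local maximum at $(t,x)\in(0,S)\times\Db$, at least one of these alternatives holds at $(t,x)$:
\begin{gather}
-\partial_t\zeta-\Lc_t\zeta+\varphi'_-(u)-f(t,x,u,\sigma^*\nabla\zeta)\le0,\label{int}\\
x\in\Gamma\quad\text{and}\quad\frac{\partial\zeta}{\partial n}+\psi'_-(u)-g(t,x,u)\le0.\label{bd}
\end{gather}
It is a \emph{subsolution} if in addition $u\le c_+$ on $(0,S)\times\Gamma$. Weak supersolutions and supersolutions are defined symmetrically, with $\varphi'_+,\psi'_+,a_-,c_-$. A \emph{viscosity solution} of PVI$(S,h)$ is a function which is both a subsolution and a supersolution and equals $h$ at $t=S$.
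\end{definition}

\begin{remark}
A viscosity solution is continuous. If $Dom(\varphi)$ and $Dom(\psi)$ are closed, this is the notion of \cite{MR10}, expressed by test functions in place of jets. Otherwise the only difference is that $u$ may take the values of the endpoints of the domains. A solution in the sense of \cite{MR10} is always a solution in the present sense.
\end{remark}

Let $W$ be a $d$-dimensional Brownian motion. For $(t,x)\in[0,T]\times\Db$, let $(X,A)=(X^{t,x},A^{t,x})$ be the solution of the reflected equation
\begin{equation}\label{sde}
X_s=x+\int_t^sb(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dW_r-\int_t^s\nabla\ell(X_r)\,dA_r\in\Db .
\end{equation}
Here $A$ is continuous and nondecreasing, it increases only when $X\in\Gamma$, and $(X_s,A_s)=(x,0)$ for $s\le t$. Put
\[
\tau=\tau^{t,x}=\inf\{s>t:A_s>0\}\wedge T,\qquad
\nu=\nu^{t,x}=\inf\{s>t:X_s\in\D\}\wedge T .
\]
Thus $A_s=0$ if and only if $s\le\tau$. The time $\tau$ is also the exit time from $\Db$ of the unreflected diffusion, truncated at $T$.

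\begin{definition}
A boundary point $(t,x)\in(0,T)\times\Gamma$ is an \emph{exit point} if $\tau=t$ a.s., an \emph{entrance point} if $\nu=t<\tau$ a.s., and a \emph{sliding point} if $\tau\wedge\nu>t$ a.s.
\end{definition}

By Blumenthal's law, each boundary point is of exactly one type. Proposition \ref{pF} gives tests in terms of $b$ and $\sigma$. We say that the \emph{sign condition} holds at $(t,x)\in[0,T]\times\Db$ if
\begin{equation}\label{sign}
\begin{array}{ll}
f(t,x,c_+,0)\le\varphi'_+(c_+) & \text{in case }c_+<a_+,\smallskip\\
f(t,x,c_-,0)\ge\varphi'_-(c_-) & \text{in case }c_->a_-.
\end{array}
\end{equation}

\begin{theorem}[Existence]\label{tE}
The following statements are equivalent.
\begin{itemize}
\item[(a)] PVI$(S,h)$ has a viscosity solution for every $S\in(0,T]$ and every admissible $h$.
\item[(b)] Either $\II\subset\JJ$, or there is no entrance point and (\ref{sign}) holds at every sliding point.
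\end{itemize}
\end{theorem}

If the coefficients do not depend on $t$, a time shift shows that (a) need only be tested for $S=T$.

When (b) fails, particular data may still give a solution. Let $u_\e$ be the viscosity solution of (\ref{pvi}) with $\varphi_\e,\psi_\e$ in place of $\varphi,\psi$. It is constructed in Section 3.

\begin{theorem}[Existence for a given datum]\label{tD}
Let $S\in(0,T]$ and let $h$ be admissible.
\begin{itemize}
\item[(a)] PVI$(S,h)$ has a viscosity solution $u$ if and only if, for each $(t,x)\in(0,S)\times\Gamma$,
\begin{equation}\label{crit}
\mathrm{dist}\big(u_\e(t',x'),\JJ\big)\to0\qquad\text{as }\e\to0\text{ and }(t',x')\to(t,x).
\end{equation}
In that case $u_\e\to u$ locally uniformly on $(0,S]\times\Db$.
\item[(b)] Condition (\ref{crit}) holds at $(t,x)$ if, almost surely, (\ref{sign}) holds at $(s,X^{t,x}_s)$ for a.e. $s\in(t,\tau\wedge S)$, and $h(X_S^{t,x})\in\JJ$ on $\{\tau\ge S\}$.
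\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For admissible $h$, PVI$(S,h)$ has a viscosity solution in each of these cases:
\begin{itemize}
\item[(i)] $\II\subset\JJ$;
\item[(ii)] at each point of $(0,S)\times\Gamma$, either $\sigma^*\nabla\ell\ne0$ or $\Lc_t\ell>0$;
\item[(iii)] (\ref{sign}) holds on $(0,S)\times\Db$, and $h(\Db)\subset\JJ$.
\end{itemize}
\end{corollary}

\begin{remark}
A) If $c_+<y<a_+$, then $\nabla\psi_\e(y)\to+\infty$ while $\nabla\varphi_\e(y)$ stays bounded. So the second inequality in (\ref{comp}) forces $f(t,x,y,z)\le0$ for such $y$. The same is true of the weaker inequality $\nabla\psi_\e f\le C|\nabla\varphi_\e|(1+|f|)$ used in \cite{PR17}. By continuity and symmetry, either inequality implies (\ref{sign}) everywhere. Hence case (iii) covers the scalar data of \cite{PR17}, and those of \cite{MR10} for which $h(\Db)\subset\JJ$. No compatibility assumption on $g$ is needed.

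B) The hypothesis $h(\Db)\subset\JJ$ cannot be removed from (iii). Take $\D=(-1,1)$, $\sigma=0$, $b(x)=-x$, $f=g=\varphi=0$ and $h(x)=1-x^2$, and let $\psi$ be the convex indicator of $\{0\}$. Then $A\equiv0$, so (\ref{bsde}) below gives $u_\e(t,x)=h(xe^{t-S})$. This is positive at $x=\pm1$ for $t<S$. Thus (\ref{crit}) fails and there is no solution. These data satisfy the hypotheses of \cite[Theorem 5]{MR10}, where $\psi(h)$ is assumed bounded only on $\Gamma$. That theorem must therefore be read with a bound on all of $\Db$, as assumed in \cite{PR17}.
\end{remark}

\begin{theorem}[Uniqueness]\label{tU}
Let $u$ be a weak subsolution and $v$ a weak supersolution, with $u(S,\cdot)\le v(S,\cdot)$. Assume that
\begin{itemize}
\item[(i)] $u$ is a subsolution or $v$ is continuous, and
\item[(ii)] $v$ is a supersolution or $u$ is continuous.
\end{itemize}
Then $u\le v$. In particular, PVI$(S,h)$ has at most one viscosity solution.
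\end{theorem}

\begin{proof}
Fix $\lambda$ so large that $\rho_0(t,x)=e^{\lambda(T-t)+(\alpha+1)\ell(x)}$ satisfies
\begin{equation}\label{rho}
-\partial_t\rho_0-\Lc_t\rho_0-\beta|\sigma^*\nabla\rho_0|\ge(\alpha+1)\rho_0\ \text{ on }\Db,\qquad
\frac{\partial\rho_0}{\partial n}=(\alpha+1)\rho_0\ \text{ on }\Gamma .
\end{equation}
The function $\rho=\rho_0/t$ also satisfies (\ref{rho}). Let $|u|,|v|\le M$, and suppose that $m_0=\sup(u-v)/\rho>0$. Put $\Delta_0=m_0\inf\rho>0$. Below, $\delta>0$ is small and $C$ does not depend on $\delta$ or $n$.

\emph{Step 1: a convex change of unknown.} Let $\Theta(r)=r+\delta r^2/2$, with $\delta M\le1/4$. Suppose that $\zeta$ touches $\Theta(u)$ from above at $(t,x)$. Then $\Theta^{-1}(\zeta)$ touches $u$ from above. Write $\vartheta=1+\delta u(t,x)\in[3/4,5/4]$ and $z=\sigma^*\nabla\zeta$. Multiplied by $\vartheta$, inequality (\ref{int}) reads
\[
-\partial_t\zeta-\Lc_t\zeta+\frac{\delta|z|^2}{2\vartheta^2}+\vartheta\varphi'_-(u)-\vartheta f(t,x,u,z/\vartheta)\le0 .
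\]
We have $|\vartheta f(t,x,u,z/\vartheta)-f(t,x,u,z)|\le C\delta(1+|z|)$ and $1/(2\vartheta^2)\ge8/25>1/4$. By Young's inequality, one of the following holds:
\begin{gather}
-\partial_t\zeta-\Lc_t\zeta+\frac\delta4|z|^2+\vartheta\varphi'_-(u)-f(t,x,u,z)\le C\delta,\label{int2}\\
x\in\Gamma\quad\text{and}\quad\frac{\partial\zeta}{\partial n}+\vartheta\big(\psi'_-(u)-g(t,x,u)\big)\le0.\label{bd2}
\end{gather}
By semicontinuity, this alternative extends to the closures of the superjets. The same is true of the alternative for $v$ and its subjets.

\emph{Step 2: the contact point.} Let $m=\sup(\Theta(u)-v)/\rho\ge m_0$. Since $\rho\to\infty$ as $t\to0$, the supremum is attained at some $(\hat t,\hat x)$. Let $\hat u,\hat v$ be the values of $u,v$ there, and put
\[
\Delta=m\rho(\hat t,\hat x)=\Theta(\hat u)-\hat v\ge\Delta_0 .
\]
For small $\delta$ we have $\Delta_0/2\le\hat u-\hat v\le\Delta$, and hence $\hat t<S$. The midpoint $\hat r=(\hat u+\hat v)/2$ lies in $[-M,M]\cap[a_-+\Delta_0/4,\,a_+-\Delta_0/4]$. So there is $q\in\partial\varphi(\hat r)$ with $|q|\le C$. We choose two numbers $\eta,\gamma$ as follows.
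\begin{enumerate}
\item If $\hat x\in\D$, let $\eta=\gamma=0$.
\item If $\hat x\in\Gamma$ and $c_-\le\hat v<\hat u\le c_+$, there is likewise $q'\in\partial\psi(\hat r)$ with $|q'|\le C$. Let $\eta=0$ and $\gamma=g(\hat t,\hat x,\hat r)-q'$.
\item If $\hat x\in\Gamma$ and $\hat u>c_+$, then $v$ is continuous by (i). Let $\eta=\delta$ and $\gamma=0$.
\item If $\hat x\in\Gamma$, $\hat u\le c_+$ and $\hat v<c_-$, then $u$ is continuous by (ii). Let $\eta=-\delta$ and $\gamma=0$.
\end{enumerate}

\emph{Step 3: doubling the variables.} Put $U=\Theta(u)-m\rho/2$, $V=v+m\rho/2$ and $\mathbf n=\nabla\ell(\hat x)$. Then $U\le V$, with equality at $(\hat t,\hat x)$. Choose $k_n\to\infty$ such that $b$ and $\sigma$ vary by at most $n^{-2}$ over time intervals of length $k_n^{-1/2}$, uniformly on $\Db$. Let $(t_n,x_n,s_n,y_n)$ maximize $U(t,x)-V(s,y)-\chi_n$ on $([\hat t/2,S]\times\Db)^2$, where
\[
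\chi_n=|n(x-y)-\eta\mathbf n|^2+\gamma\langle\mathbf n,x-y\rangle+k_n(t-s)^2+|x-\hat x|^4+(t-\hat t)^4 .
\]
The lower limit of these maxima is nonnegative. To see this, take $t=s=\hat t$ and $x=y=\hat x$. In case 3 replace $y$, and in case 4 replace $x$, by $\hat x-\delta\mathbf n/n\in\D$, and use continuity.

It follows that $x_n-y_n\to0$ and $t_n-s_n\to0$. Since $U-V$ is u.s.c. and nonpositive, each term of $\chi_n$ then tends to zero at the maximum point, and $U(t_n,x_n)-V(s_n,y_n)\to0$. Thus $(t_n,x_n)$ and $(s_n,y_n)$ converge to $(\hat t,\hat x)$, and
\begin{equation}\label{conv}
n(x_n-y_n)\to\eta\mathbf n,\qquad u_n:=u(t_n,x_n)\to\hat u,\qquad v_n:=v(s_n,y_n)\to\hat v .
\end{equation}
The choice of $k_n$ also gives
\begin{equation}\label{coef}
|b(t_n,x_n)-b(s_n,y_n)|\vee|\sigma(t_n,x_n)-\sigma(s_n,y_n)|\le\frac{L|\eta|+o(1)}{n}.
\end{equation}

Apply the theorem on sums \cite[Theorem 3.2]{CIL} on the locally compact set $(0,S)\times\Db$, in the variables $(t,x)$ and $(s,y)$. For any $\iota>0$, it gives an element of the closed superjet of $U$ at $(t_n,x_n)$ and an element of the closed subjet of $V$ at $(s_n,y_n)$. Their first order parts are $D_{t,x}\chi_n$ and $-D_{s,y}\chi_n$, and their matrices satisfy $\mathrm{diag}(\mathcal X,-\mathcal Y)\le D^2\chi_n+\iota(D^2\chi_n)^2$. Take $\iota$ so that the last term has norm at most $1/n$.

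Denote the time components, spatial gradients and spatial blocks of these two jets by $(\pi_n,p_n,P_n)$ and $(\pi_n',p_n',P_n')$. Then
\begin{equation}\label{jets}
\begin{array}{c}
\pi_n-\pi_n'\to0,\qquad p_n-p_n'\to0,\qquad p_n'=2n\big(n(x_n-y_n)-\eta\mathbf n\big)+\gamma\mathbf n=o(n),\medskip\\
\langle P_n\xi,\xi\rangle-\langle P_n'\xi',\xi'\rangle\le2n^2|\xi-\xi'|^2+o(1)\big(|\xi|^2+|\xi'|^2\big).
\end{array}
\end{equation}

\emph{Step 4: the boundary alternatives fail for large $n$.} In case 1 both points are interior. In case 3 we have $\psi'_-(u_n)=+\infty$, so (\ref{bd2}) fails. Also $\ell(y_n)\le-\delta/n+o(1/n)$ by (\ref{conv}), so $y_n\in\D$. Case 4 is symmetric.

Consider case 2. If $x_n\in\Gamma$, then $\ell(y_n)\le0=\ell(x_n)$ gives $\langle\nabla\ell(x_n),x_n-y_n\rangle\ge-C|x_n-y_n|^2$. Hence $\langle\nabla\ell(x_n),p_n\rangle\ge\gamma+o(1)$. Moreover, $\psi'_-(u_n)\ge q'$ and $g(\hat t,\hat x,\hat u)\le g(\hat t,\hat x,\hat r)+\alpha\Delta/2$. The left side of (\ref{bd2}), evaluated with the gradient $p_n+m\nabla\rho/2$, is therefore at least
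\[
\gamma+\frac{(\alpha+1)\Delta}2-(1+\delta\hat u)\Big(\gamma+\frac{\alpha\Delta}2\Big)+o(1)\ge\frac{\Delta_0}2-C\delta+o(1)>0 .
\]
Similarly, if $y_n\in\Gamma$, then $\langle\nabla\ell(y_n),p_n'\rangle\le\gamma+o(1)$ and $\psi'_+(v_n)\le q'$. The boundary expression for $v$ is then at most
\[
\gamma-\frac{(\alpha+1)\Delta}2-\gamma+\frac{\alpha\Delta}2+o(1)<0 .
\]

\emph{Step 5: conclusion.} Both interior inequalities hold, with gradient arguments
\[
z_n=\sigma^*(t_n,x_n)\Big(p_n+\frac m2\nabla\rho(t_n,x_n)\Big),\qquad
z_n'=\sigma^*(s_n,y_n)\Big(p_n'-\frac m2\nabla\rho(s_n,y_n)\Big).
\]
By (\ref{coef}) and (\ref{jets}), $z_n-z_n'\to m\sigma^*\nabla\rho(\hat t,\hat x)$. By the same relations, the difference of the terms $\langle b,p\rangle$ tends to zero, and the difference of the terms $\frac12\mathrm{Tr}[\sigma\sigma^*P]$ is at most $L^2\delta^2+o(1)$. Since $\varphi'_+(v_n)\le q\le\varphi'_-(u_n)$, subtraction yields
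\begin{equation}\label{sub}
m(-\partial_t\rho-\Lc_t\rho)(\hat t,\hat x)+\frac\delta4|z_n|^2\le f(t_n,x_n,u_n,z_n)-f(s_n,y_n,v_n,z_n')+C\delta+o(1).
\end{equation}
Next, for fixed $\delta$,
\[
|f(t_n,x_n,u_n,z_n)-f(s_n,y_n,u_n,z_n)|\le\frac\delta4|z_n|^2+o(1).
\]
For $|z_n|$ above some threshold $R_\delta$ this follows from $|f|\le C+\beta|z|$, and below it from uniform continuity. By (I),
\[
f(s_n,y_n,u_n,z_n)-f(s_n,y_n,v_n,z_n')\le\alpha\Delta+\beta m|\sigma^*\nabla\rho|(\hat t,\hat x)+o(1).
\]
Insert these bounds in (\ref{sub}), let $n\to\infty$ and use (\ref{rho}). We get $\Delta_0\le\Delta\le C\delta$, which is false for small $\delta$.
\end{proof}

\section{Backward stochastic variational inequalities}

\subsection{Assumptions and results}

Fix $S\in(0,T]$, an admissible $h$ and $(t,x)\in(0,S]\times\Db$. We use the augmented filtration of $(W_s-W_t)_{s\ge t}$ and consider the BSVI
\begin{equation}\label{bsvi}
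\begin{split}
Y_s+K_S-K_s=h(X_S)&+\int_s^Sf(r,X_r,Y_r,Z_r)\,dr\\
&+\int_s^Sg(r,X_r,Y_r)\,dA_r-\int_s^SZ_r\,dW_r,\qquad t\le s\le S,
\end{split}
\end{equation}
with $dK\in\partial\varphi(Y)\,dr+\partial\psi(Y)\,dA$. As in \cite{MR21}, the inclusion is understood in integrated form.

\begin{definition}
A progressively measurable triple $(Y,Z,K)$ satisfying (\ref{bsvi}) is a \emph{solution} if:
\begin{itemize}
\item $Y$ is bounded and continuous, and $\E\int_t^S|Z_r|^2dr<\infty$;
\item $K$ is continuous, with $K_t=0$ and integrable total variation;
\item almost surely, for all $t\le s_1\le s_2\le S$ and all $y\in C([t,S])$,
\begin{equation}\label{vi}
\int_{s_1}^{s_2}\big[(y_r-Y_r)\,dK_r+\varphi(Y_r)\,dr+\psi(Y_r)\,dA_r\big]\le\int_{s_1}^{s_2}\big[\varphi(y_r)\,dr+\psi(y_r)\,dA_r\big].
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{tFK}
If PVI$(S,h)$ has a viscosity solution $u$, then (\ref{bsvi}) has a unique solution, and $Y_s=u(s,X_s^{t,x})$. In particular, $u(t,x)=Y_t$.
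\end{theorem}

We rely on two known results.

\begin{itemize}
\item[(F1)] Equation (\ref{sde}) has a unique strong solution, which has the strong Markov property. The map $(t,x)\mapsto(X^{t,x},A^{t,x})$ is continuous with values in $L^2(\Omega;C([0,T]))$, and $\E e^{\mu A_T}<\infty$ for all $\mu$. See \cite{LS} and \cite[Theorem 4.54, Proposition 4.55, Corollary 4.56]{PR14}.

\item[(F2)] Suppose that $\varphi=\psi=0$, that (I) holds, and that $f(t,x,y,0)$ and $g(t,x,y)$ grow at most linearly in $y$. Then (\ref{bsvi}) with $K=0$ has a unique solution $(Y,Z)$ with $\E\sup_se^{\mu A_s}|Y_s|^2+\E\int_t^Se^{\mu A_r}|Z_r|^2dr<\infty$ for all $\mu$. The function $u(t,x)=Y_t$ is continuous on $[0,S]\times\Db$, satisfies $Y_s=u(s,X_s)$, and is a viscosity solution. See \cite{PZ} and \cite[Section 4]{MR10}, and \cite{PR17} for the continuity.
\end{itemize}

\subsection{The approximating equation}

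A smooth function which satisfies the interior and the boundary supersolution inequalities classically also satisfies them in the viscosity sense. Indeed, $\partial\zeta/\partial n\ge\partial w/\partial n$ at a boundary minimum of $w-\zeta$.

Fix $H>0$ and consider data with $|h|\le H$. By (\ref{rho}), $N\rho_0$ is a supersolution lying above $h$ as soon as
\[
N\inf\rho_0\ge H+\sup|f(\cdot,\cdot,0,0)|+\sup|g(\cdot,\cdot,0)| .
\]
By Theorem \ref{tU} and symmetry, every viscosity solution satisfies $|u|\le M$, with $M$ independent of $S,\varphi,\psi$. Enlarge $M$ so that the finite endpoints of $\JJ$ lie in $(-M,M)$, and replace $y$ by $(-M)\vee y\wedge M$ in $f$ and $g$. This preserves (I), the bound $M$, the set of viscosity solutions and condition (\ref{sign}). We may therefore assume that
\begin{equation}\label{bound}
|f(t,x,y,z)|\le C_0+\beta|z|,\qquad|g(t,x,y)|\le C_0 .
\end{equation}
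Now apply (F2) to $f-\nabla\varphi_\e$ and $g-\nabla\psi_\e$. We obtain the function $u_\e$, with $|u_\e|\le M$, and the process $Y_s^\e=u_\e(s,X_s)$ solves
\begin{equation}\label{bsde}
\begin{split}
Y_s^\e=h(X_S)&+\int_s^S\big[f(r,X_r,Y_r^\e,Z_r^\e)-\nabla\varphi_\e(Y_r^\e)\big]dr\\
&+\int_s^S\big[g(r,X_r,Y_r^\e)-\nabla\psi_\e(Y_r^\e)\big]dA_r-\int_s^SZ_r^\e\,dW_r .
\end{split}
\end{equation}

\begin{lemma}\label{lB}
Let $\eta>0$. The following statements and their symmetric versions hold.
\begin{itemize}
\item[(a)] Let $k\in C(\Db)$ satisfy $k\ge a_-$ on $\Db$ and $k\ge c_-$ on $\Gamma$. There is $C_\eta$, independent of $\e$, $S$ and $h$, such that $h\le k$ implies
\[
u_\e(t,x)\le k(x)+\eta+C_\eta(S-t).
\]
\item[(b)] For all small $\e$, $u_\e\le a_++\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a smooth $\tilde k$ with $k+\eta/3\le\tilde k\le k+2\eta/3$, and put
\[
w=\tilde k+\frac\eta3e^{N\ell}+C_\eta(S-t).
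\]
The number $r_0=\min\{0,\min k+\eta/3\}$ is either $0$ or interior to $\II$, so $\partial\varphi(r_0)\neq\emptyset$. As $w\ge r_0$, (\ref{yos}) bounds $\nabla\varphi_\e(w)$ from below, uniformly in $\e$ and $C_\eta$. In the same way, $\nabla\psi_\e(w)$ is bounded from below on $\Gamma$. By (\ref{bound}), a large $N$ gives the boundary inequality for a supersolution of the penalized problem. A large $C_\eta$ then gives the interior one. Theorem \ref{tU}, applied with $\varphi_\e$ and $\psi_\e$, shows that $u_\e\le w$.

(b) If $a_+<\infty$, take $w=a_++\frac\eta2(1+e^{N\ell})$ with $N=2C_0/\eta$. Then $\partial w/\partial n=C_0$, $\nabla\psi_\e(w)\ge0$ and $\nabla\varphi_\e(w)\ge\eta/(2\e)$. So $w$ is a supersolution of the penalized problem for small $\e$.
\end{proof}

Let $\overline u(t,x)$ and $\underline u(t,x)$ be the upper and lower limits of $u_\e(t',x')$ as $\e\to0$ and $(t',x')\to(t,x)$.

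\begin{proposition}\label{pL}
The function $\overline u$ is a weak subsolution, $\underline u$ is a weak supersolution, and both equal $h$ at $t=S$. If PVI$(S,h)$ has a viscosity solution $u$, then $u_\e\to u$ locally uniformly on $(0,S]\times\Db$.
\end{proposition}

\begin{proof}
Lemma \ref{lB}(a) with $k=h$ gives the terminal values, and Lemma \ref{lB}(b) gives $\overline u\le a_+$. By (\ref{yos}) and monotonicity,
\begin{equation}\label{lsc}
r_\e\to r\quad\Longrightarrow\quad\liminf_{\e\to0}\nabla\varphi_\e(r_\e)\ge\varphi'_-(r),\qquad\liminf_{\e\to0}\nabla\psi_\e(r_\e)\ge\psi'_-(r).
\end{equation}
Suppose that $\overline u-\zeta$ has a local maximum at $(t,x)$, which we may take to be strict. Along a sequence $\e\to0$, the functions $u_\e-\zeta$ have local maxima at points $(t_\e,x_\e)\to(t,x)$, with $u_\e(t_\e,x_\e)\to\overline u(t,x)$. One of the two alternatives for $u_\e$ holds infinitely often, and (\ref{lsc}) gives (\ref{int}) or (\ref{bd}) in the limit. The statement for $\underline u$ is symmetric.

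A solution $u$ is a continuous subsolution and supersolution. Theorem \ref{tU} therefore gives $\overline u\le u\le\underline u$, which implies locally uniform convergence.
\end{proof}

\subsection{BSVI: proof of Theorem \ref{tFK}}

\begin{proof}[Uniqueness]
Taking $y=0$ in (\ref{vi}) shows that the integrals of $\varphi(Y)$ and $\psi(Y)$ are finite. Given two solutions, test each with the other. This yields $(Y-Y')\,d(K-K')\ge0$ as a measure. By It\^o's formula and (I), the process $e^{(2\alpha+\beta^2)s+2\alpha A_s}|Y_s-Y'_s|^2$ is a local submartingale. It is dominated by an integrable variable, by (F1), and it vanishes at $S$. Hence $Y=Y'$. Uniqueness of the semimartingale decomposition gives $Z=Z'$ and $K=K'$.
\end{proof}

\begin{proof}[Existence]
Put $Y_s=u(s,X_s)$. By Proposition \ref{pL}, $Y^\e\to Y$ uniformly in $(s,\omega)$. Let
\[
K_s^\e=\int_t^s\big[\nabla\varphi_\e(Y_r^\e)\,dr+\nabla\psi_\e(Y_r^\e)\,dA_r\big].
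\]
Both integrands have the sign of $Y^\e$. So It\^o's formula for $|Y^\e|^2$ and (\ref{bound}) give $\E\int_t^S|Z^\e_r|^2dr\le C$. Tanaka's formula then bounds the total variation:
\[
\E\,\mathrm{Var}(K^\e)=\E\int_t^S\mathrm{sgn}(Y_r^\e)\,dK_r^\e\le M+\E\Big[\int_t^S(C_0+\beta|Z_r^\e|)\,dr+C_0A_S\Big]\le C .
\]
Thus the finite variation parts of the $Y^\e$ have uniformly bounded expected variation. It\^o's formula for $|Y^\e-Y^{\e'}|^2$ now gives
\[
\E\int_t^S|Z_r^\e-Z_r^{\e'}|^2dr\le C\sup_{[t,S]\times\Db}|u_\e-u_{\e'}| .
\]
So $Z^\e$ converges in $L^2$ to some $Z$. By (\ref{bsde}), $K^\e$ converges uniformly, in probability, to a continuous $K$ satisfying (\ref{bsvi}).

Pass to a sequence along which this convergence is almost sure. Fatou's lemma gives $\E\,\mathrm{Var}(K)\le\E\liminf\mathrm{Var}(K^\e)\le C$. Hence, for almost every $\omega$, the variations are bounded along a further subsequence depending on $\omega$. Along it, $\int(y-Y^\e)\,dK^\e\to\int(y-Y)\,dK$ on every interval and for every continuous $y$.

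By convexity, (\ref{vi}) holds for $Y^\e,K^\e,\varphi_\e,\psi_\e$. We have $\varphi_\e\le\varphi$ and $\liminf\varphi_\e(Y^\e_r)\ge\varphi(Y_r)$, and likewise for $\psi$. Fatou's lemma gives (\ref{vi}).
\end{proof}

\section{PVI: proof of the existence theorems}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{tD}]
(a) If a solution exists, Proposition \ref{pL} gives the convergence of $u_\e$, and hence (\ref{crit}). Conversely, (\ref{crit}) says that $\overline u\le c_+$ and $\underline u\ge c_-$ on $(0,S)\times\Gamma$. Then $\overline u$ is a subsolution and $\underline u$ is a supersolution. Theorem \ref{tU} gives $\overline u\le\underline u$, so $\overline u=\underline u$ is a viscosity solution.

(b) By symmetry, it is enough to prove $\overline u(t,x)\le c:=c_+$. If $c\ge a_+$, this follows from $\overline u\le a_+$. So let $c<a_+$. Then $\varphi'_+(c)$ is finite and belongs to $\partial\varphi(c)$.

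Fix $r>c$ and $k>0$. Let $(X',A',Y',Z')$ be the processes in (\ref{sde}) and (\ref{bsde}) started at $(t',x')$, and put $P=(Y'-r)^+\le M$. By (\ref{yos}), for all sufficiently small $\e$ and all $y\ge r$,
\[
\nabla\varphi_\e(y)\ge\varphi'_+(c),\qquad\nabla\psi_\e(y)\ge\frac{r-c}\e\ge C_0+\frac{kM}2 .
\]
Write $F(s,y)=\big(f(s,y,r,0)-\varphi'_+(c)\big)^+$ for $y\in\Db$, and $\mu=2\alpha+\beta^2+1$. Then
\begin{align*}
2P\big[g(s,X',Y')-\nabla\psi_\e(Y')\big]&\le-kP^2,\\
2P\big[f(s,X',Y',Z')-\nabla\varphi_\e(Y')\big]&\le\mu P^2+\mathbf 1_{\{Y'>r\}}|Z'|^2+F(s,X')^2 .
\end{align*}
It\^o's formula for $e^{\mu s-kA_s'}P_s^2$ therefore yields
\[
\big((u_\e(t',x')-r)^+\big)^2\le e^{\mu T}\,\E\Big[e^{-kA_S'}\big((h(X_S')-r)^+\big)^2+\int_{t'}^Se^{-kA_s'}F(s,X_s')^2ds\Big].
\]
Let $\e\to0$ and $(t',x')\to(t,x)$, using (F1). Then let $k\to\infty$, so that $e^{-kA_s}\to\mathbf 1_{\{s\le\tau\}}$. Finally let $r\downarrow c$. By dominated convergence,
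\begin{align*}
\big((\overline u(t,x)-c)^+\big)^2\le e^{\mu T}\,\E\Big[&\mathbf 1_{\{\tau\ge S\}}\big((h(X_S)-c)^+\big)^2\\
&+\int_t^{\tau\wedge S}\big((f(s,X_s,c,0)-\varphi'_+(c))^+\big)^2ds\Big].
\end{align*}
The right side vanishes by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tE}, (b)$\Rightarrow$(a)]
We check the hypothesis of Theorem \ref{tD}(b) at each $(t,x)\in(0,S)\times\Gamma$. It is trivially satisfied if $\II\subset\JJ$. So assume the second alternative in (b).

On $\{\nu<\tau\}$ we have $X_\nu\in\Gamma$. On this event the path restarted at time $\nu$ visits $\D$ immediately, while its local time stays zero for a while. Such behaviour has probability zero from an exit point or a sliding point. Since there is no entrance point, the strong Markov property gives $\Pb(\nu<\tau)=0$. Hence $X_s\in\Gamma$ for $t\le s\le\tau$. In particular, $h(X_S)\in\JJ$ on $\{\tau\ge S\}$.

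Now fix $s\in(t,S)$. On $\{\tau>s\}$ the local time does not increase immediately after $s$. By the Markov property, $(s,X_s)$ is a.s. not an exit point on this event. It is therefore a sliding point, and (\ref{sign}) holds there. Fubini's theorem completes the verification.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{tE}, (a)$\Rightarrow$(b)]
Assume (a) and $\II\not\subset\JJ$. By symmetry, it suffices to assume $c:=c_+<a_+$, to exclude entrance points, and to prove the first line of (\ref{sign}) at sliding points.

Fix $c<c_1<c_2<a_+$. We only use continuous data with
\begin{equation}\label{data}
c\le h\le c_1\ \text{ on }\Db,\qquad h=c\ \text{ on }\Gamma .
\end{equation}
They are admissible, and one value of $M$ serves for all of them. For $y\in\Db$ and $s+\delta<T$, put
\[
p_\delta(s,y)=\Pb\big(A^{s,y}_{s+\delta}>0\big),\qquad
q_\delta(s,y)=\Pb\big(A^{s,y}_{s+\delta}=0,\ X^{s,y}_{s+\delta}\in\D\big).
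\]
Let $(X,A)$ start at $(t,x)$, and let $\eta\in(0,T-t)$, $\delta=\eta/N$ and $s_i=t+i\delta$. The Markov property gives
\begin{equation}\label{sum}
\sum_{i=0}^{N-1}\E\big[\mathbf 1_{\{A_{s_i}=0\}}\,p_\delta(s_i,X_{s_i})\big]=\Pb(A_{t+\eta}>0).
\end{equation}
The plan is to deduce lower bounds for $p_\delta$ from solvability on intervals of length $\delta$, and then to add them up with (\ref{sum}).

\emph{Step 1: a short time inequality.} Let $(s,y)$ be a boundary point, $S=s+\delta<T$ and $\theta=\tau^{s,y}\wedge S$. Consider (\ref{sde}) and (\ref{bsde}) started at $(s,y)$, with $h$ as in (\ref{data}). For $\kappa>0$, put
\[
\Lambda(r)=\frac{1-e^{-\kappa(r-c)}}\kappa .
\]
This function is increasing, with $\Lambda(c)=0$ and $\Lambda''=-\kappa\Lambda'$. We have $A=0$ on $[s,\theta]$, and $\beta|z|\le\kappa|z|^2/2+\beta^2/(2\kappa)$. So It\^o's formula gives
\begin{equation}\label{short}
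\Lambda\big(u_\e(s,y)\big)\ge\E\Lambda(Y^\e_\theta)+\E\int_s^\theta\Lambda'(Y_r^\e)B_r^\e\,dr,
\end{equation}
where
\[
B_r^\e=f(r,X_r,Y_r^\e,0)-\nabla\varphi_\e(Y_r^\e)-\frac{\beta^2}{2\kappa}.
\]
By (a) and Proposition \ref{pL}, the left side of (\ref{short}) converges as $\e\to0$ to $\Lambda(u(s,y))$. This limit is nonpositive, because $u\le c$ on the boundary.

By Lemma \ref{lB}(a) with $k\equiv c_1$, there is $\delta_0>0$, independent of $\e,s,y,h$, such that $Y^\e\le c_2$ when $\delta\le\delta_0$. Then $\nabla\varphi_\e(Y^\e)\le\varphi'_+(c_2)<\infty$, and so $B^\e\ge-C$. From now on $\delta\le\delta_0$, and constants do not depend on $\e,\delta,s,y,h$.

\emph{Step 2: there is no entrance point.} Take $\kappa=1$. On $\{A_S=0\}$ we have $Y_\theta^\e=h(X_S)$. On the complement, $\Lambda(Y_\theta^\e)\ge\Lambda(-M)$. Letting $\e\to0$ in (\ref{short}), we obtain
\[
\E\big[\Lambda(h(X_S))\mathbf 1_{\{A_S=0\}}\big]\le C\big(\delta+p_\delta(s,y)\big).
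\]
Choose $h=c+(c_1-c)\min\{1,j|\ell|\}$ and let $j\to\infty$. Since $\Lambda(c_1)>0$, this gives
\begin{equation}\label{q}
q_\delta(s,y)\le C\big(\delta+p_\delta(s,y)\big)\qquad\text{for all }y\in\Gamma .
\end{equation}

Suppose that $(t,x)$ is an entrance point, and start the process there. Let $E_N$ be the event that $A_{t+\eta}=0$ and $X_{s_i}\in\D$ for some $i\le N$. For the first such $i$ we have $X_{s_{i-1}}\in\Gamma$. Hence (\ref{q}) and (\ref{sum}) give
\[
\Pb(E_N)\le\sum_{i=0}^{N-1}\E\big[\mathbf 1_{\{A_{s_i}=0,\,X_{s_i}\in\Gamma\}}\,q_\delta(s_i,X_{s_i})\big]\le C\eta+C\,\Pb(A_{t+\eta}>0).
\]
Since $\nu=t$, the path a.s. spends an open subinterval of $(t,t+\eta)$ in $\D$. Thus $\Pb(E_N)\to\Pb(A_{t+\eta}=0)$ as $N\to\infty$, and
\[
1\le C\eta+(C+1)\,\Pb(A_{t+\eta}>0).
\]
Since $\tau>t$ a.s., the right side tends to zero with $\eta$. This is a contradiction.

\emph{Step 3: the sign condition.} Suppose that $(t,x)$ is a sliding point with
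\[
3\gamma:=f(t,x,c,0)-\varphi'_+(c)>0 .
\]
Take $h\equiv c$, and $\kappa$ with $\beta^2/(2\kappa)\le\gamma$. For $R\in(0,a_+-c)$ and $r\le c+R$ we have $\nabla\varphi_\e(r)\le\varphi'_+(c+R)$, and $\varphi'_+$ is right continuous. So there is $R\in(0,(T-t)/2)$ such that, for every $\e$,
\[
B_r^\e\ge\gamma\qquad\text{whenever }t\le r\le t+2R,\quad|X_r-x|\le2R,\quad|Y_r^\e-c|\le R .
\]
Lemma \ref{lB}(a) and its symmetric version, with $k\equiv c$, give $|Y^\e-c|\le\omega(\delta)$ on $[s,S]$. Here $\omega(\delta)\to0$ as $\delta\to0$, and $\omega$ does not depend on $\e,s,y$. For small $\delta$ we thus have $1/2\le\Lambda'(Y^\e)\le2$ and $|\Lambda(Y^\e)|\le2\omega(\delta)$.

Let $s\in[t,t+R]$ and $y\in\Gamma$ with $|y-x|\le R$, and write $p=p_\delta(s,y)$. Up to time $\theta$ there is no reflection. The fourth moment estimate for It\^o processes with bounded coefficients gives
\[
\Pb\Big(\sup_{s\le r\le\theta}|X_r-y|>R\Big)\le C\delta^2 .
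\]
On $\{A_S=0\}$ we have $\theta=S$ and $\Lambda(Y_\theta^\e)=0$. Letting $\e\to0$ in (\ref{short}), we obtain for small $\delta$
\[
0\ge-2\omega(\delta)\,p+\frac{\gamma\delta}2\big(1-p-C\delta^2\big)-C\delta^3 .
\]
Consequently, for small $\delta$ and uniformly in such $(s,y)$,
\begin{equation}\label{p}
p_\delta(s,y)\ge\frac\delta{\omega_1(\delta)},\qquad\text{where }\ \omega_1(\delta)=\frac{8\omega(\delta)}\gamma+2\delta\to0 .
\end{equation}

Now start the process at $(t,x)$. As this is a sliding point, there is $\eta\in(0,R)$ for which the event
\[
G=\big\{A_{t+\eta}=0,\ \ X_r\in\Gamma\text{ and }|X_r-x|\le R\text{ for all }r\in[t,t+\eta]\big\}
\]
has positive probability. By (\ref{sum}) and (\ref{p}),
\[
1\ge\frac{\eta\,\Pb(G)}{\omega_1(\eta/N)}\qquad\text{for all large }N .
\]
The right side tends to infinity, which is a contradiction.
\end{proof}

We finish with tests of Fichera's type for the three kinds of points. They are classical in substance \cite{F,SV}, and we include the short proof.

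\begin{proposition}\label{pF}
Let $(t,x)$ be a boundary point.
\begin{itemize}
\item[(a)] If $\sigma^*\nabla\ell(t,x)\ne0$ or $\Lc_t\ell(x)>0$, it is an exit point.
\item[(b)] Suppose that $\sigma^*\nabla\ell$ vanishes at all boundary points near $(t,x)$. Then $(t,x)$ is an entrance point if $\Lc_t\ell(x)<0$. It is a sliding point if $\Lc\ell$ also vanishes at all boundary points near $(t,x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\xi$ be the unreflected diffusion started at $(t,x)$. It coincides with $X$ up to $\tau$, and
\[
\ell(\xi_s)=\int_t^s\Lc_r\ell(\xi_r)\,dr+N_s,\qquad N_s=\int_t^s\langle\sigma^*\nabla\ell(r,\xi_r),dW_r\rangle .
\]
(a) If $\sigma^*\nabla\ell(t,x)\neq0$, a time change and the law of the iterated logarithm give $\limsup_{s\downarrow t}N_s/(s-t)=+\infty$. If $\Lc_t\ell(x)>0$, note that the continuous local martingale $N$ a.s. takes nonnegative values at times $s>t$ arbitrarily close to $t$. In both cases $\ell(\xi)$ becomes positive immediately, so $\tau=t$.

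(b) Since $\sigma^*\nabla\ell$ is locally Lipschitz in $x$, we have $|\sigma^*\nabla\ell|\le C|\ell|$ near $(t,x)$. So, for a short time, $dN=\ell(\xi)\langle\zeta,dW\rangle$ with $\zeta$ bounded. If $\Lc_t\ell(x)<0$, variation of constants gives $\ell(\xi_s)<0$ for small $s-t>0$. In the other case $|\Lc\ell|\le C|\ell|$ as well. Then $\ell(\xi)$ solves a homogeneous linear equation, and it vanishes for a short time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In cases (i) and (iii), the hypothesis of Theorem \ref{tD}(b) is immediate. In case (ii) it is vacuous, because $\tau=t$ by Proposition \ref{pF}(a). Theorem \ref{tD}(a) then gives the solution.
\end{proof}

\end{document}
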